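\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\dif{\,{\mathrm d}}
\def\ut{\tilde{u}}
\def\rt{\tilde{\rho}}
\def\vt{\tilde{v}}
\def\Pt{\tilde{P}}
\def\ct{\tilde{c}}
\def\mB{\mathcal{B}}
\def\vE{\mathcal{E}}
\def\vD{\mathcal{D}}
\def\ve{\varepsilon}
\def\ddt{\frac{\mathrm d}{\mathrm d t}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Global stability of spherically symmetric outflows of compressible viscous fluid beyond the speed of sound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

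\begin{abstract}
We consider a spherically symmetric viscous gas with pressure $P=K\rho^\gamma$ which fills the exterior of the unit ball in $\R^n$ $(n\ge2)$ and leaves through the boundary at a constant speed. For every $\gamma\ge1$ and every outflow speed, we prove that there is exactly one stationary solution, and that arbitrarily large initial data in a weighted $H^1$ space generate a global solution. The stationary solution attracts all of these solutions if its Mach number on the boundary is at most $\sqrt2$. This covers every subsonic stationary flow, whatever the viscosity. The same conclusion holds for an arbitrary outflow speed if the viscosity exceeds an explicit bound. Neither condition involves the initial data. The earlier large data theorem of Huang and Nishibata requires $\gamma\le2$ and an outflow speed that is small in terms of the initial data. The main step is to correct the relative energy by a function of the density, so that its dissipation becomes a sum of squares up to a term controlled by a Hardy inequality.
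\end{abstract}

\paragraph{Keywords.} Navier--Stokes equation, outflow problem, stationary wave, large data, relative energy, Hardy inequality.

\paragraph{AMS subject classifications.} 35B35, 35B40, 76N15.

\tableofcontents

\section{Introduction}

The density $\rho>0$ and the velocity $U$ of an isentropic viscous gas obey
\begin{gather*}
\rho_t+\nabla\cdot(\rho U)=0,\\
\rho\{U_t+(U\cdot\nabla)U\}=\mu_1\Delta U+(\mu_1+\mu_2)\nabla(\nabla\cdot U)-\nabla P(\rho).
\end{gather*}
Here $P(\rho)=K\rho^\gamma$ with $K>0$ and $\gamma\ge1$, and the viscosities satisfy $\mu_1>0$ and $2\mu_1+n\mu_2\ge0$. We take the domain $\{x\in\R^n;\ |x|>1\}$, $n\ge2$, and solutions of the form $\rho=\rho(r,t)$, $U=u(r,t)x/r$ with $r=|x|$. Put
\[
\mu:=2\mu_1+\mu_2>0,\qquad k:=\frac{n-1}{r},\qquad \dv f:=f_r+kf=\frac{(r^{n-1}f)_r}{r^{n-1}}.
\]
The system then reads
\begin{subequations}\label{nse}
\begin{gather}
\rho_t+\dv(\rho u)=0,\label{nse1}\\
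\rho(u_t+uu_r)+P(\rho)_r=\mu(\dv u)_r\label{nse2}
\end{gather}
\end{subequations}
for $r>1$ and $t>0$. Given constants $u_b<0$ and $\rho_+>0$, the outflow problem consists of \eqref{nse} and
\begin{equation}\label{ibc}
(\rho,u)(r,0)=(\rho_0,u_0)(r),\qquad u(1,t)=u_b,\qquad \lim_{r\to\infty}(\rho,u)(r,t)=(\rho_+,0).
\end{equation}
The density is not prescribed at $r=1$, since the gas leaves the domain there.

\paragraph{Notations.}
\begin{itemize}
\item We put $y:=(r^n-1)/n$, so that $\mathrm dy=r^{n-1}\mathrm dr$. Integrals without limits extend over $r\in(1,\infty)$.
\item $L^2$ and $H^j$ are the Lebesgue and Sobolev spaces on $(1,\infty)$ with respect to $\mathrm dy$. Their norms are $\|\cdot\|$ and $\|\cdot\|_j$, and $|\cdot|_\infty$ is the supremum norm. We set $V:=\{f\in H^1;\ f(1)=0\}$.
\item For $0<\sigma<1$, the space $\mB^{j+\sigma}$ consists of the functions whose derivatives up to order $j$ are bounded and uniformly $\sigma$-H\"older continuous on $[1,\infty)$. The space $\mB^{\sigma,\sigma/2}$ consists of the bounded functions on $[1,\infty)\times[0,T]$ that are uniformly H\"older continuous with exponent $\sigma$ in $r$ and $\sigma/2$ in $t$. We write $f\in\mB^{j+\sigma,1+\sigma/2}$ if $f_t$ and $\partial_r^if$ $(0\le i\le j)$ lie in $\mB^{\sigma,\sigma/2}$.
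\item $c$ and $C$ are positive constants depending only on $n,\gamma,K,\mu,\rho_+$ and $u_b$.
\end{itemize}

\paragraph{Stationary solutions and main result.}
A stationary solution is a pair $(\rt,\ut)\in C^2[1,\infty)$ with $\rt>0$ such that
\begin{subequations}\label{st}
\begin{gather}
\dv(\rt\ut)=0,\qquad \rt\ut\ut_r+P(\rt)_r=\mu(\dv\ut)_r,\label{st1}\\
\ut(1)=u_b,\qquad \lim_{r\to\infty}(\rt,\ut)(r)=(\rho_+,0).\label{st2}
\end{gather}
\end{subequations}
For small $|u_b|$ it was constructed in \cite{HM}. Our first result removes that restriction.

\begin{theorem}\label{thm:st}
Let $n\ge2$ and $\gamma\ge1$. For every $u_b<0$, the problem \eqref{st} has a unique solution. It satisfies $\rt_r>0$, $\ut<0$, $\ut_r>0$ and $\dv\ut>0$. Its derivatives up to second order are bounded, and
\begin{equation}\label{decay}
0<\rho_+-\rt\le Cr^{2-2n},\qquad \rt_r+|(\dv\ut)_r|\le Cr^{1-2n},\qquad \dv\ut\le Cr^{2-3n}.
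\end{equation}
\end{theorem}

We write $(\phi,\psi):=(\rho-\rt,u-\ut)$ for the perturbation, and $(\phi_0,\psi_0)$ for its initial value. We say that $(\rho,u)\in X(T)$ if $\rho$ has a positive lower bound on $[1,\infty)\times[0,T]$ and
\begin{gather*}
\phi\in C([0,T];H^1)\cap C^1([0,T];L^2),\\
\psi\in C([0,T];V)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2).
\end{gather*}
The stability of $(\rt,\ut)$ will be proved under either of the conditions
\begin{gather}
u_b^2\le2P'(\rt(1)),\tag{A}\label{A}\\
\mu\ge150\,\gamma\rho_+|u_b|\exp\Big(\frac{2\rho_+u_b^2}{P(\rho_+)}\Big).\tag{B}\label{B}
\end{gather}
Condition \eqref{A} says that the Mach number of the stationary solution at $r=1$ is at most $\sqrt2$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\gamma\ge1$ and $u_b<0$. Suppose that $\rho_0>0$ on $[1,\infty)$, $\phi_0\in H^1$ and $\psi_0\in V$.
\begin{enumerate}
\item[\rm(i)] The problem \eqref{nse}--\eqref{ibc} has a unique solution which belongs to $X(T)$ for every $T>0$. If moreover $\rho_0\in\mB^{1+\sigma}$ and $u_0\in\mB^{2+\sigma}$ for some $\sigma\in(0,1)$, and
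\begin{equation}\label{compa}
\big\{\rho_0u_0(u_0)_r+P(\rho_0)_r-\mu(\dv u_0)_r\big\}\big|_{r=1}=0,
\end{equation}
then $\rho\in\mB^{1+\sigma,1+\sigma/2}$ and $u\in\mB^{2+\sigma,1+\sigma/2}$ for every $T>0$.
\item[\rm(ii)] Assume \eqref{A} or \eqref{B}. Then for all $r\ge1$ and $t\ge0$,
\begin{equation}\label{unif}
C_0^{-1}\le\rho(r,t)\le C_0,\qquad \|(\phi,\psi)(t)\|_1\le C_0\|(\phi_0,\psi_0)\|_1,
\end{equation}
where $C_0$ depends on the initial data only through upper bounds for $\|(\phi_0,\psi_0)\|_1$ and $|1/\rho_0|_\infty$. Furthermore,
\begin{equation}\label{tcvg}
\lim_{t\to\infty}\ \sup_{r\ge1}\big|(\rho(r,t)-\rt(r),\,u(r,t)-\ut(r))\big|=0.
\end{equation}
\item[\rm(iii)] Condition \eqref{A} holds for every $\mu>0$ and every $n\ge2$ if
\begin{equation}\label{torri}
\tfrac12\rho_+u_b^2\le P(\rho_+).
\end{equation}
\end{enumerate}
\end{theorem}

The bound \eqref{torri} is $u_b^2\le\frac2\gamma P'(\rho_+)$. For comparison, a smooth stationary Euler flow with the far field $(\rho_+,0)$ cannot cross the speed of sound, so Bernoulli's law restricts it to $u_b^2\le\frac{2}{\gamma+1}P'(\rho_+)$. Thus, for every viscosity, Theorem \ref{thm:main} covers more than the whole range of speeds at which such an inviscid flow exists.

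\begin{remark}
The proof uses \eqref{A} only through its consequence
\begin{equation}\label{Theta}
\Theta:=\frac{\mu\,(\dv\ut)(1)}{\gamma P(\rt(1))}<1,
\end{equation}
so part (ii) remains true under \eqref{Theta}. It is natural to ask whether \eqref{tcvg} holds for all $u_b<0$ and all $\mu>0$. We neither prove nor disprove this. When \eqref{Theta} and \eqref{B} both fail, we obtain only Theorem \ref{thm:st} and Theorem \ref{thm:main}\,(i).
\end{remark}

\paragraph{Related results.}
For the outflow problem on a half line, Kawashima, Nishibata and Zhu \cite{KNZ} proved the stability of stationary waves of small amplitude. The spectral stability of large boundary layers was studied by Costanzino, Humpherys, Nguyen and Zumbrun \cite{CHNZ}. For spherically symmetric isentropic flow outside an impermeable ball, stability with large data is due to Nakamura, Nishibata and Yanagi \cite{NNY}.

Hashimoto and Matsumura constructed small stationary inflows and outflows in the exterior of a ball \cite{HM}, and determined their inviscid limits \cite{HM2}. Stability under small perturbations was shown by Hashimoto, Nishibata and Sugizaki \cite{HNS} for the outflow, and by Huang, Hashimoto and Nishibata \cite{HHN} for the inflow. An account of recent work on heat-conductive gas is given in \cite{MS}.

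The work closest to ours is that of Huang and Nishibata \cite{HN}. They prove \eqref{tcvg} for large H\"older continuous data, provided that $1\le\gamma\le2$ and $|u_b|\le\delta_0$, where the small constant $\delta_0$ depends on the initial data and on the viscosity. Later, Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} proved convergence, in weaker topologies, for all finite energy weak solutions in three dimensions. Their theorem needs no symmetry of the solution and no relation between $u_b$ and the initial data. It assumes, however, that $|u_b|$ is small and that the pressure is of hard-sphere type, so that the density is bounded a priori. To our knowledge, all previous stability results for \eqref{st} require $|u_b|$ to be small.

As in \cite{HNS,HN,FGS}, we start from the relative energy and use the signs of $\ut_r$ and $\dv\ut$. The energy balance contains one term of indefinite sign, $\mu(\dv\ut)_r(\rho/\rt-1)\psi$, which those papers absorb by the smallness of $u_b$. We instead subtract from the energy a term $\mu(\dv\ut)\,\eta(\rho/\rt)$. For $\eta(s)=(\sqrt s-1)^2$, the indefinite term becomes part of an exact square. The later steps adapt known ideas. The bounds for the density rest on the argument of Kazhikhov and Shelukhin \cite{KS}, localised as in \cite{Jiang,NNY,HN} and combined with a differential inequality in the manner of Zlotnik \cite{Zl}. The derivative of the density is estimated through an effective velocity, which goes back to Kanel' \cite{Kanel} and is also used in \cite{HN}.

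\paragraph{Outline of the paper.}
Section \ref{sec:st} proves Theorem \ref{thm:st}, together with monotonicity properties of the stationary solution and a Hardy inequality. Section \ref{sec:local} reformulates the problem and states the local existence, which is proved in Appendix \ref{app}. The energy estimate and the point-wise bounds for the density are derived in Section \ref{sec:apriori}, and the estimates of derivatives in Section \ref{sec:higher}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:asymp}.

\section{Construction of stationary solutions}\label{sec:st}

\subsection{Existence and uniqueness}

By \eqref{st}, we have $r^{n-1}\rt\ut=-m$ for a constant $m>0$. Put $v_+:=1/\rho_+$ and $p(v):=Kv^{-\gamma}$. In terms of $v=1/\rt$ and $\xi=m^{-1}\dv\ut$, the equations \eqref{st1} are equivalent to
\begin{equation}\label{sys}
\left\{\begin{aligned}
-v_r&=r^{n-1}\xi,\\
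-\mu\xi_r&=\Phi(r,v,\xi,m):=\Big(\frac{m}{r^{n-1}}-\frac{|p'(v)|\,r^{n-1}}{m}\Big)\xi+\frac{(n-1)mv}{r^{2n-1}}.
\end{aligned}\right.
\end{equation}
On the convex set $\{v\ge v_+,\ \xi\ge0\}$, the function $\Phi$ is increasing in $v$ and in $m$. Hence \eqref{sys} is a cooperative system in the direction of decreasing $r$, and Kamke's comparison principle applies. That is, if a subsolution and a supersolution with values in this set are ordered componentwise at some radius, then they are ordered at all smaller radii.

\begin{proof}[Proof of Theorem \ref{thm:st}]
\emph{Step 1: existence for given $m$.}
For $L>1$, solve \eqref{sys} for $r\le L$ with $(v,\xi)(L)=(v_+,0)$. Since $\Phi(r,v,0,m)>0$, the solution satisfies $\xi>0$ and $v>v_+$ for $r<L$. In this region the right-hand sides grow at most linearly in $(v,\xi)$, so the solution exists on $[1,L]$. By comparison, it is nondecreasing in $L$ and in $m$.

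Put $\kappa:=|p'(2v_+)|$, and take $r_m\ge1$ with $r_m^{2n-2}\ge2m^2/\kappa$. For $r\ge r_m$, the functions
\[
\bar v:=v_++\frac{2m^2v_+}{\kappa}\,r^{2-2n},\qquad \bar\xi:=\frac{4(n-1)m^2v_+}{\kappa}\,r^{2-3n}
\]
satisfy $\bar v\le2v_+$, $-\bar v_r=r^{n-1}\bar\xi$ and
\[
\Phi(r,\bar v,\bar\xi,m)\le-\frac{\kappa r^{n-1}}{2m}\bar\xi+\frac{2(n-1)mv_+}{r^{2n-1}}=0\le-\mu\bar\xi_r.
\]
Hence $(v,\xi)\le(\bar v,\bar\xi)$ on $[r_m,L]$. The linear growth then gives a bound on $[1,r_m]$ independent of $L$. Letting $L\to\infty$, we obtain a solution $(v_m,\xi_m)$ of \eqref{sys} on $[1,\infty)$. It is nondecreasing in $m$, and
\begin{equation}\label{vmb}
0<v_m-v_+\le C(m)r^{2-2n},\qquad 0<\xi_m\le C(m)r^{2-3n}.
\end{equation}

\emph{Step 2: uniqueness for given $m$.}
Let $(v,\xi)$ be any solution of \eqref{sys} with $v>0$ and $v\to v_+$. Then
\[
\big(\mu m\xi-p(v)-m^2r^{2-2n}v\big)_r=(n-1)m^2r^{1-2n}v.
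\]
Thus $\xi$ has a finite limit at infinity, which is zero because $v$ is bounded. Therefore
\begin{equation}\label{intv}
-\mu mr^{1-n}v_r=p(v)-p(v_+)+m^2r^{2-2n}v-(n-1)m^2\int_r^\infty\tau^{1-2n}v(\tau)\dif\tau.
\end{equation}
Let $d$ be the difference of two such functions $v$. Choose $r_1$ so that $\frac32m^2r_1^{2-2n}<\kappa$ and both functions are at most $2v_+$ on $[r_1,\infty)$. Suppose that $\delta:=\sup_{r\ge r_1}|d|>0$. Exchanging the two solutions if necessary, we find $r_*\ge r_1$ with $d(r_*)=\delta$ and $d_r(r_*)\le0$. At $r_*$, the identity \eqref{intv} gives
\[
0\le-\kappa\delta+\tfrac32m^2r_1^{2-2n}\delta<0,
\]
which is impossible. So $d=0$ on $[r_1,\infty)$, and hence on $[1,\infty)$ by uniqueness for \eqref{sys}.

\emph{Step 3: the boundary condition.}
The bounds \eqref{vmb} are locally uniform in $m$. By the Arzel\`a--Ascoli theorem and Step 2, $v_m(1)$ is continuous in $m>0$. It is also nondecreasing and larger than $v_+$. Hence $m\mapsto mv_m(1)$ is a bijection of $(0,\infty)$, and exactly one $m$ satisfies $mv_m(1)=|u_b|$. For this $m$ we put $\rt:=1/v_m$ and $\ut:=-mr^{1-n}v_m$. The remaining assertions follow from \eqref{sys}, \eqref{vmb} and $\ut_r=\dv\ut+k|\ut|$.
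\end{proof}

\subsection{Monotonicity and a Hardy inequality}

The following functions of $r$ are used throughout the paper:
\begin{gather*}
w:=-\ut,\qquad q:=\dv\ut,\qquad z:=\frac{\rt_r}{\rt},\qquad \vt:=\frac1\rt,\qquad \Pt:=P(\rt),\\
\ct^2:=\frac{\gamma\Pt}{\rt},\qquad M:=\frac{w}{\ct},\qquad N:=-\mu wq_r.
\end{gather*}
They are smooth, and the equations \eqref{st1} give
\begin{equation}\label{rel}
\begin{gathered}
r^{n-1}\rt w=m,\qquad q=wz,\qquad \ut_r=-w_r=w(z+k),\\
\mu q_r=\rt ww_r+\gamma\Pt z,\qquad \rt w^2\ut_r=N+\gamma\Pt q.
\end{gathered}
\end{equation}
In particular, $M_r<0$ and $w\le|u_b|/r$.

\begin{lemma}\label{lem:mono}
For every $u_b<0$, the following hold on $[1,\infty)$.
\begin{enumerate}
\item[\rm(a)] $z_r<0$. Consequently $N>\mu q\ut_r>0$, and $\mu q\le\gamma\Theta\Pt$ with $\Theta$ as defined in \eqref{Theta}.
\item[\rm(b)] The function $\Lambda:=\rt N/(\gamma\Pt q)$ satisfies $\Lambda_r<0$.
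\item[\rm(c)] $\mu q+P(\rho_+)-\Pt<\frac12\rho_+w^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use an elementary fact twice. If a $C^1$ function has a positive derivative at each of its zeros and is nonnegative at $r_0$, then it is positive on $(r_0,\infty)$.

(a) Inserting $q=wz$ in the momentum equation in \eqref{rel}, we find
\[
\frac{\mu r^{n-1}}{m}z_r=\frac{z}{M^2}-z-k+\frac{\mu}{m}\big(r^{n-1}z^2+(n-1)r^{n-2}z\big).
\]
For fixed $z>0$, the right-hand side has a positive derivative in $r$. Hence $r^{n-1}z_r$ has a positive derivative at each of its zeros. If $z_r\ge0$ at some point, then $z$ increases from that point on. This contradicts $z>0$ and $z\to0$. Thus $z_r<0$, and $N=\mu q\ut_r-\mu w^2z_r>\mu q\ut_r$. In particular $q$ decreases. Since $\Pt$ increases, $\mu q\le\gamma\Theta\Pt$ follows.

(b) Put
\[
\ell:=\frac{\mu mr^{1-n}}{\gamma\Pt},\qquad A:=\rt M^2=\frac{m^2r^{2-2n}}{\gamma\Pt},\qquad B:=\frac{Akw}{q}.
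\]
By the definition of $N$ and by \eqref{rel},
\begin{equation}\label{Lam}
\Lambda=-\ell\,\frac{q_r}{q},\qquad \Lambda=A+B-\rt.
\end{equation}
We have $A_r/A=-\gamma z-2k$ and $B_r/B=\Lambda/\ell-(\gamma+1)z-3k-1/r$. Therefore
\[
\ell\Lambda_r=B(\Lambda-f_1)-f_2,
\]
where
\[
f_1:=\ell\Big\{(\gamma+1)z+3k+\frac1r\Big\},\qquad f_2:=\ell A(\gamma z+2k)+\ell\rt z.
\]
The functions $\ell$, $\ell\rt$, $A$, $z$ and $k$ are positive and have negative derivatives, so the same is true of $f_1$ and $f_2$. At a zero of $\Lambda_r$ we have $\Lambda-f_1=f_2/B>0$ and $B_r=\rt_r-A_r>0$. Hence $(\ell\Lambda_r)_r>0$ there.

Suppose that $\Lambda_r(r_0)\ge0$ for some $r_0$. Then $\Lambda\ge\Lambda(r_0)>0$ on $[r_0,\infty)$, and \eqref{Lam} shows that $q$ decays exponentially. For large $r$, it follows from \eqref{rel} that
\[
-\mu q_r\ge\rt kw^2-\gamma\Pt q/w\ge cr^{1-2n}.
\]
Integration over $(r,\infty)$ gives $q\ge cr^{2-2n}$, a contradiction.

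(c) Integrate $(\mu q-\Pt)_r=\rt ww_r$ over $(r,\infty)$, and use $\rt<\rho_+$ and $w_r<0$.
\end{proof}

\begin{lemma}\label{lem:hardy}
For every $u_b<0$ and every $\psi\in V$,
\begin{equation}\label{hardy}
\int\frac{N^2}{\gamma\Pt q}\,\frac{\psi^2}{w^2}\dif y\le\Theta\mu\|\dv\psi\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side equals $\frac\mu m\int\Lambda|q_r|(r^{n-1}\psi)^2\dif r$. Since $\psi(1)=0$, the Schwarz inequality gives $(r^{n-1}\psi)^2\le y\|\dv\psi\|^2$. By \eqref{Lam} and the monotonicity of $\Lambda$ and $\Pt$,
\[
\log\frac{q(1)}{q(r)}=\int_1^r\frac{\Lambda}{\ell}\dif\tau\ge\frac{\gamma\Pt(1)}{\mu m}\,\Lambda(r)\,y.
\]
Hence the left-hand side of \eqref{hardy} is at most
\[
\frac{\mu^2\|\dv\psi\|^2}{\gamma\Pt(1)}\int|q_r|\log\frac{q(1)}{q}\dif r=\frac{\mu^2q(1)}{\gamma\Pt(1)}\|\dv\psi\|^2.\qedhere
\]
\end{proof}

\subsection{Consequences of the conditions (A) and (B)}

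\begin{lemma}\label{lem:A}
The condition \eqref{torri} implies \eqref{A}, and \eqref{A} implies $\Theta<1$.
\end{lemma}

\begin{proof}
For $\gamma=1$, the conditions \eqref{torri} and \eqref{A} coincide. For $\gamma>1$, we have
\[
\Big(\frac{w^2}{2}+\frac{\ct^2}{\gamma-1}\Big)_r=\frac{\mu q_r}{\rt}<0.
\]
Thus $\ct(1)^2>P'(\rho_+)-\frac{\gamma-1}{2}u_b^2$, and the right-hand side is at least $\frac12u_b^2$ under \eqref{torri}.

Next, put $\beta:=\mu q/\rt$. By \eqref{rel},
\[
\big(\beta-\tfrac12w^2\big)_r=z(\ct^2-\beta).
\]
The ratio $\beta/\ct^2$ decreases strictly from $\Theta$ to $0$. If $\Theta\ge1$, it equals $1$ at some $r_1\ge1$. On $(r_1,\infty)$ the function $\beta-\frac12w^2$ then increases strictly to $0$. Hence $\ct(r_1)^2=\beta(r_1)<\frac12w(r_1)^2$, so that $M(1)^2\ge M(r_1)^2>2$. This contradicts \eqref{A}.
\end{proof}

For the condition \eqref{B}, we put
\begin{equation}\label{par}
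\lambda:=\frac{\rho_+u_b^2}{P(\rho_+)},\qquad \ve:=\frac{\rho_+|u_b|}{\mu},\qquad a:=e^{2\lambda+2}.
\end{equation}
If $\lambda\le2$, then \eqref{A} holds by Lemma \ref{lem:A}. It is therefore enough to treat $\lambda>2$.

\begin{lemma}\label{lem:B}
Assume \eqref{B} and $\lambda>2$. Then $\ve a\le1/18$ and
\begin{equation}\label{Bprop}
\mu q^2\le\frac\ve2N,\qquad \frac{N}{w^2}\le2\ve\mu\,\frac{n-1}{r^2},\qquad \mu q\le2\lambda\Pt.
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{B} reads $\gamma\ve\le e^{-2\lambda}/150$. This gives $\ve a\le1/18$ and $\lambda^{\gamma\ve/4}\le2$. By Lemma \ref{lem:mono}\,(c),
\[
z=\frac qw\le\frac{\rho_+w}{2\mu}\le\frac{\ve}{2r}\le\frac\ve2k.
\]
Together with $N>\mu q\ut_r>\mu qkw$, this proves the first inequality in \eqref{Bprop}. The second follows from $N/w^2\le\rt\ut_r\le2\rho_+kw$. Finally, let $r_0:=\sqrt\lambda$. Lemma \ref{lem:mono}\,(c) gives $\Pt(r_0)>P(\rho_+)/2$, while the bound for $z$ gives $\Pt(r_0)\le\lambda^{\gamma\ve/4}\Pt(1)\le2\Pt(1)$. Hence
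\[
\mu q\le\tfrac12\rho_+u_b^2=\tfrac12\lambda P(\rho_+)\le2\lambda\Pt(1)\le2\lambda\Pt.\qedhere
\]
\end{proof}

\section{Reformulation and local solutions}\label{sec:local}

We work in the Eulerian coordinate throughout. Subtracting \eqref{st1} from \eqref{nse} gives
\begin{subequations}\label{pert}
\begin{gather}
\phi_t+\dv(\rho\psi+\phi\ut)=0,\label{pert1}\\
\rho\psi_t-\mu(\dv\psi)_r=f(\rho,\psi),\label{pert2}
\end{gather}
\end{subequations}
where
\[
f(\rho,\psi):=-\rho(\ut+\psi)\psi_r-\rho\ut_r\psi-(\rho-\rt)\ut\ut_r-(P(\rho)-\Pt)_r.
\]
For $\phi\in H^1$ and $\psi\in V$, integration in $r$ shows that
\begin{equation}\label{sob}
r^{n-1}\phi(r)^2\le2\|\phi\|\|\phi_r\|,\qquad |\psi|_\infty^2\le\|\psi_r\|^2+(n-1)\Big\|\frac\psi r\Big\|^2=\|\dv\psi\|^2.
\end{equation}

Let $u=\ut+\psi$ with $\psi\in C([0,T];V)\cap L^2(0,T;H^2)$. Then $u$ is bounded and continuous, and $|u_r|_\infty\in L^2(0,T)$. For each $(r,t)$, the particle path $R(\tau)=R(\tau;r,t)$ is defined by
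\[
R'(\tau)=u(R(\tau),\tau),\qquad R(t)=r.
\]
Since $u(1,\tau)<0$, the path stays in $[1,\infty)$ for $0\le\tau\le t$. It is Lipschitz continuous in $(r,t)$, uniformly in $\tau$, and bi-Lipschitz in $r$. Transport equations for the operator $D_t:=\partial_t+u\partial_r$ are thus solved uniquely by integration along these paths, without a boundary condition. If $\rho>0$ solves \eqref{nse1}, then conservation of mass gives, for $g\ge0$ and $\tau\le t$,
\begin{equation}\label{mass}
\int g(R(\tau;r,t))\rho(r,t)\dif y\le\int g(r)\rho(r,\tau)\dif y.
\end{equation}

\begin{lemma}\label{lem:local}
Let $\rho_0>0$, $\phi_0\in H^1$ and $\psi_0\in V$. There is $T>0$, depending on the initial data only through upper bounds for $\|(\phi_0,\psi_0)\|_1$ and $|1/\rho_0|_\infty$, such that \eqref{nse}--\eqref{ibc} has a unique solution in $X(T)$.
\end{lemma}

The proof is a routine iteration, which is given in Appendix \ref{app}.

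\section{A-priori estimates}\label{sec:apriori}

In this section and the next, $(\rho,u)\in X(T)$ is a solution of \eqref{nse}--\eqref{ibc}.

\subsection{Basic energy estimate}

We write $P=P(\rho)$ and
\[
s:=\frac\rho\rt,\qquad \theta:=\sqrt s-1,\qquad \omega:=\frac\psi w,\qquad Q:=\dv\psi.
\]
The potential energy is $\Pt G(s)$, where
\[
G(s):=s\int_1^s\frac{\tau^\gamma-1}{\tau^2}\dif\tau=
\begin{cases}\dfrac{s^\gamma-1-\gamma(s-1)}{\gamma-1}&\text{if }\gamma>1,\\[2mm] G_1(s):=s\log s-s+1&\text{if }\gamma=1.\end{cases}
\]
The integral form shows that $G\ge G_1$ for all $s>0$, and that $G\ge\gamma G_1$ for $s\ge1$. We also have $G_1\ge\theta^2$, because $\log s\ge2(1-s^{-1/2})$, and $G_1''=1/s$. Thus
\begin{equation}\label{Glow}
G\ge\theta^2\quad(s>0),\qquad G\ge\gamma\theta^2\quad(s\ge1),\qquad G\ge\tfrac12(s-1)^2\quad(s\le1).
\end{equation}
We put
\[
E(t):=\int\Big\{\frac12\rho\psi^2+\Pt G(s)\Big\}\dif y,\qquad Y(t):=\|Q(t)\|^2,\qquad E_T:=\sup_{[0,T]}E+\int_0^TY\dif t.
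\]

\begin{lemma}\label{lem:id}
Let $\eta\in C^1(0,\infty)$ have a locally Lipschitz derivative, with $\eta(1)=\eta'(1)=0$. Then the corrected energy form
\[
\vE:=\tfrac12\rho\psi^2+\Pt G(s)-\mu q\,\eta(s)
\]
satisfies, for almost every $t$,
\begin{equation}\label{id}
\ddt\int\vE\dif y+|u_b|\,\vE(1,t)+\int\big\{\vD[\eta]+(\gamma-1)\Pt qG(s)\big\}\dif y=0,
\end{equation}
where
\begin{equation}\label{Ddef}
\begin{aligned}
\vD[\eta]:={}&\mu Q^2-\mu q(s\eta'-\eta)Q+\mu q^2(\eta-s\eta'\omega)+\gamma\Pt q\,s\omega^2\\
&+N\big\{s\omega^2-(s-1+\eta)\omega+\eta\big\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The continuity equations give $D_ts=-s(Q+z\psi)$. Hence, for any $C^1$ functions $b(r)$ and $\eta(s)$,
\begin{equation}\label{ren}
(b\eta)_t+\dv(ub\eta)=(ub_r+bq)\eta-b(s\eta'-\eta)Q-bs\eta'z\psi.
\end{equation}
We first apply this to $\Pt G$. Using $sG'-G=s^\gamma-1$, $sG'-\gamma G=\gamma(s-1)$ and $\Pt_r=\gamma z\Pt$, we get
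\begin{equation}\label{e1}
(\Pt G)_t+\dv(u\Pt G)+(\gamma-1)\Pt qG+(P-\Pt)Q+(s-1)\Pt_r\psi=0.
\end{equation}
By \eqref{st1}, the equation \eqref{pert2} can be written as
\[
\rho D_t\psi+\rho\ut_r\psi+(P-\Pt)_r+(s-1)(\mu q_r-\Pt_r)=\mu Q_r.
\]
We multiply this by $\psi$ and add \eqref{e1}. We then subtract \eqref{ren} with $b=\mu q$. The result is
\begin{multline*}
\vE_t+\dv\big\{u\vE+(P-\Pt-\mu Q)\psi\big\}+(\gamma-1)\Pt qG+\mu Q^2+\rho\ut_r\psi^2+\mu q_r(s-1)\psi\\
+\mu(uq_r+q^2)\eta-\mu q(s\eta'-\eta)Q-\mu qs\eta'z\psi=0.
\end{multline*}
By \eqref{rel} and $u=w(\omega-1)$,
\[
\rho\ut_r\psi^2=(N+\gamma\Pt q)s\omega^2,\qquad \mu q_r\psi=-N\omega,\qquad \mu uq_r=N(1-\omega),\qquad z\psi=q\omega.
\]
For a solution in $X(T)$, all the terms above are integrable with respect to $\mathrm dy\,\mathrm dt$. Integration in $r$ with $\psi(1,t)=0$ yields \eqref{id}.
\end{proof}

\begin{lemma}\label{lem:be}
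For every $u_b<0$, we have $E_T\le Ce^{CT}E(0)$. If $\Theta<1$ or \eqref{B} holds, then
\begin{equation}\label{be}
E_T+\int_0^T\!\!\int q^2\min\{1,(s-1)^2\}\dif y\dif t\le CE(0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: arbitrary $u_b$.}
Take $\eta=0$. We have
\begin{equation}\label{D0}
\vD[0]\ge\mu Q^2-N(s-1)\omega.
\end{equation}
Here $|N(s-1)\omega|=\mu|q_r||\theta|(1+\sqrt s)|\psi|$, and $r|q_r|$ is bounded. By \eqref{sob} and \eqref{Glow},
\[
\int|N(s-1)\omega|\dif y\le C\|\theta\|\Big(\Big\|\frac\psi r\Big\|+\|\sqrt s\,\psi\|\Big)\le\frac\mu2Y+CE.
\]
Thus $E'+\frac\mu2Y\le CE$, and Gr\"onwall's inequality proves the first assertion.

\emph{Step 2: the case $\Theta<1$.}
We first evaluate $\vD$ at $\eta=\theta^2$. For this function,
\[
s\eta'=\sqrt s\,\theta,\qquad s\eta'-\eta=\theta,\qquad s-1+\eta=2\sqrt s\,\theta.
\]
The coefficient of $N$ in \eqref{Ddef} is therefore $(\sqrt s\,\omega-\theta)^2$. Since $N>0$ and $\gamma\Pt\ge\mu q$ by Lemma \ref{lem:mono}\,(a), we obtain
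\begin{equation}\label{D1}
\begin{aligned}
\vD[\theta^2]&\ge\mu\big\{Q^2-q\theta Q+q^2(\theta^2-\theta\sqrt s\,\omega+s\omega^2)\big\}\\
&\ge\mu\Big\{Q^2-q\theta Q+\frac34q^2\theta^2\Big\}\ge\frac\mu2Q^2+\frac\mu4q^2\theta^2.
\end{aligned}
\end{equation}
In Lemma \ref{lem:id} we now choose
\[
\eta(s):=\theta^2\quad\text{for } s\ge1,\qquad \eta(s):=\theta^2/\gamma\quad\text{for } s<1.
\]
By \eqref{Glow}, $\gamma\eta\le G$. Hence $0\le\mu q\eta\le\Theta\Pt G$, and
\begin{equation}\label{equivA}
\tfrac12\rho\psi^2+(1-\Theta)\Pt G\le\vE\le\tfrac12\rho\psi^2+\Pt G.
\end{equation}
Where $s\ge1$, the dissipation is bounded from below by \eqref{D1}. Where $s<1$, we have $\vD[\eta]=\frac1\gamma\vD[\theta^2]+(1-\frac1\gamma)\vD[0]$, since $\vD$ is affine in $\eta$. There, \eqref{Glow}, \eqref{D0} and \eqref{D1} give
\begin{align*}
\vD[\eta]+(\gamma-1)\Pt qG
&\ge\frac\mu2Q^2+\frac{\mu}{4\gamma}q^2\theta^2+\Big(1-\frac1\gamma\Big)\Big\{\frac\gamma2\Pt q(s-1)^2-N(s-1)\omega\Big\}\\
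&\ge\frac\mu2Q^2+\frac{\mu}{4\gamma}q^2\theta^2-\frac{N^2\omega^2}{2\gamma\Pt q}.
\end{align*}
The last bound is thus valid for all $s>0$. We integrate it and apply Lemma \ref{lem:hardy}. As $\vE(1,t)\ge0$ by \eqref{equivA}, the identity \eqref{id} yields
\[
\ddt\int\vE\dif y+\frac\mu2(1-\Theta)Y+\frac{\mu}{4\gamma}\int q^2\theta^2\dif y\le0.
\]
This and \eqref{equivA} prove \eqref{be}.

\emph{Step 3: the case \eqref{B}.}
By Lemma \ref{lem:A} and Step 2, we may assume $\lambda>2$. With $a$ as in \eqref{par}, we choose
\[
\eta(s):=\frac{(s-1)^2}{s+a},\qquad\text{and put}\qquad \vartheta:=\frac{s-1}{s+a}\in\Big(-\frac1a,1\Big).
\]
For $0\le x\le1$ we have $1-x+xs\le(s+a)(x+1/a)$. Taylor's formula therefore gives
\[
G\ge G_1=(s-1)^2\int_0^1\frac{1-x}{1-x+xs}\dif x\ge\eta\int_0^1\frac{1-x}{x+1/a}\dif x\ge(\log a-1)\eta=(2\lambda+1)\eta.
\]
Since $\mu q\le2\lambda\Pt$ by \eqref{Bprop}, it follows that
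\begin{equation}\label{equivB}
\tfrac12\rho\psi^2+\frac{\Pt G}{2\lambda+1}\le\vE\le\tfrac12\rho\psi^2+\Pt G.
\end{equation}

From $\eta=(s+a)\vartheta^2$, $\eta'=2\vartheta-\vartheta^2$ and $s(1-\vartheta)=1+a\vartheta$, we compute
\begin{gather*}
s\eta'-\eta=\vartheta(2+a\vartheta),\\
\eta-s\eta'\omega=s(\vartheta-\omega)^2+s\omega(\vartheta-\omega)+a\vartheta^2-\vartheta(1+a\vartheta)\omega,\\
s\omega^2-(s-1+\eta)\omega+\eta=s(\vartheta-\omega)^2-(a-1)\vartheta\omega+a\vartheta^2.
\end{gather*}
We insert these in \eqref{Ddef}, and use $0<1+a\vartheta\le2a$ and $0<2+a\vartheta\le3a$. This gives
\begin{align*}
\vD[\eta]\ge{}&s\big\{N(\vartheta-\omega)^2+\mu q^2\omega(\vartheta-\omega)+\gamma\Pt q\omega^2\big\}\\
&+\mu Q^2+aN\vartheta^2-3a\mu q|\vartheta Q|-\big\{(a-1)N+2a\mu q^2\big\}|\vartheta\omega|.
\end{align*}
The first line is nonnegative, because $\mu^2q^4\le\ve\lambda N\Pt q\le4\gamma N\Pt q$ by Lemma \ref{lem:B}. By the same lemma,
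\begin{gather*}
3a\mu q|\vartheta Q|\le\frac\mu4Q^2+9a^2\mu q^2\vartheta^2\le\frac\mu4Q^2+\frac a4N\vartheta^2,\\
\big\{(a-1)N+2a\mu q^2\big\}|\vartheta\omega|\le aN|\vartheta\omega|\le\frac a4N\vartheta^2+aN\omega^2.
\end{gather*}
Moreover, \eqref{Bprop} and \eqref{sob} give $a\int N\omega^2\dif y\le2a\ve\mu Y\le\mu Y/9$. Since $\vE(1,t)\ge0$, we conclude from \eqref{id} that
\[
\ddt\int\vE\dif y+\frac\mu2Y+\frac a2\int N\vartheta^2\dif y\le0.
\]
Finally, $N\ge cq^2$ and $\vartheta^2\ge c\min\{1,(s-1)^2\}$. Hence \eqref{be} follows from \eqref{equivB}.
\end{proof}

\subsection{Point-wise estimate of the density}

The remaining estimates hold for every $u_b<0$. From now on, $c_0$ and $C_0$ are positive constants which may also depend on upper bounds for $E_T$, $\|(\phi_0,\psi_0)\|_1$ and $|1/\rho_0|_\infty$. They do not otherwise depend on $T$.

\begin{lemma}\label{lem:rho}
We have $C_0^{-1}\le\rho\le C_0$ on $[1,\infty)\times[0,T]$.
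\end{lemma}

\begin{proof}
Put $p_0:=\Pt(1)/2$. The form of $G$ implies
\[
\rho+P\le C(1+G(s)),\qquad P\ge p_0-CG(s).
\]
Since $w\le|u_b|/r$, it follows that
\begin{equation}\label{kin}
\int\rho u^2\dif r\le2\int\rho\psi^2\dif r+C\int(1+G(s))w^2\dif r\le C_0.
\end{equation}

Fix $(r_1,t_1)$, and let $R(t)=R(t;r_1,t_1)$ for $0\le t\le t_1$. Let $L\ge1$ be a constant to be chosen. We denote by $\langle g\rangle$ the mean value of $g(\cdot,t)$ over $[R(t),R(t)+L]$ with respect to $\mathrm dr$, and put
\[
\chi:=\frac{R(t)+L-r}{L},\qquad I(t):=\int_{R(t)}^{R(t)+L}\chi\rho u\dif r,\qquad S:=\mu\dv u-P.
\]
The momentum equation reads $(\rho u)_t=(S-\rho u^2)_r-k\rho u^2$. Therefore
\[
I'=-S(R,t)+u(R,t)\langle\rho u\rangle+\langle S-\rho u^2\rangle-\int_R^{R+L}\chi k\rho u^2\dif r.
\]
Let $\varrho(t):=\rho(R(t),t)$. By \eqref{nse1}, $\mu(\log\varrho)'=-S(R,t)-P(\varrho)$. Hence, for almost every $t$,
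\begin{equation}\label{ode}
\ddt(\mu\log\varrho-I)+P(\varrho)=\mathcal R,
\end{equation}
where
\[
\mathcal R:=\langle P-\mu\dv u+\rho u^2\rangle-u(R,t)\langle\rho u\rangle+\int_R^{R+L}\chi k\rho u^2\dif r.
\]

The bounds above, \eqref{sob} and the Schwarz inequality give, with $C_0$ independent of $L$,
\begin{gather*}
p_0-\frac{C_0}{L}\le\langle P\rangle\le C_0,\qquad \langle\rho|u|\rangle\le\langle\rho\rangle^{1/2}\langle\rho u^2\rangle^{1/2}\le\frac{C_0}{\sqrt L},\\
|\langle\dv u\rangle|\le\frac{C+\sqrt Y}{\sqrt L},\qquad |u(R,t)|\le|u_b|+\sqrt Y.
\end{gather*}
The two terms of $\mathcal R$ containing $\rho u^2$ are nonnegative, and they are bounded by \eqref{kin}. Thus
\[
p_0-C_0L^{-1/2}(1+Y)\le\mathcal R\le C_0(1+Y).
\]
We fix $L$ so large that $C_0L^{-1/2}\le p_0/2$. Then there is a constant $C_1$, of the same kind as $C_0$, such that
\[
\frac{p_0}{2}(1-Y)\le\mathcal R\le C_1(1+Y),\qquad |I|\le C_1.
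\]

Choose $\rho^*\ge\sup\rho_0$ with $P(\rho^*)\ge C_1$. If $\varrho(t_1)>\rho^*$, let $t_0<t_1$ be the last time at which $\varrho=\rho^*$. Integrating \eqref{ode} over $(t_0,t_1)$, we get
\[
\mu\log\frac{\varrho(t_1)}{\rho^*}\le2C_1+C_1E_T.
\]
Likewise, choose $0<\rho_*\le\inf\rho_0$ with $P(\rho_*)\le p_0/2$. If $\varrho(t_1)<\rho_*$, we integrate from the last time at which $\varrho=\rho_*$ and get
\[
\mu\log\frac{\varrho(t_1)}{\rho_*}\ge-2C_1-\frac{p_0}{2}E_T.
\]
These bounds do not depend on $(r_1,t_1)$.
\end{proof}

By Lemma \ref{lem:rho}, $G(s)$ is comparable to $\phi^2$. In particular,
\begin{equation}\label{L2}
\sup_{t\in[0,T]}\|(\phi,\psi)(t)\|^2\le C_0E_T.
\end{equation}

\section{Higher order estimates of \texorpdfstring{$(\phi,\psi)$}{(phi,psi)}}\label{sec:higher}

In this section we put $K_T:=E_T+\|(\phi_0,\psi_0)\|_1^2$.

\subsection{Weighted \texorpdfstring{$H^1$}{H1} estimate of \texorpdfstring{$\phi$}{phi}}

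\begin{lemma}\label{lem:phi}
We have $\|\phi_r(t)\|^2\le C_0K_T$ for $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $v:=1/\rho$ and $h:=u-\mu v_r$. Differentiating $D_tv=v\dv u$ in the sense of distributions gives $D_t(v_r)=kuv_r+v(\dv u)_r$. On the other hand, \eqref{nse2} reads $D_tu=\gamma Pv_r+\mu v(\dv u)_r$. Hence
\begin{equation}\label{heq}
D_th=\mu\alpha v_r=\alpha(u-h),\qquad \alpha:=\frac{\gamma P}{\mu}-ku.
\end{equation}
Let $\tilde h$ and $\tilde\alpha$ be the corresponding stationary quantities. Then $F:=h-\tilde h=\psi-\mu(v-\vt)_r$ satisfies
\[
D_tF+\alpha F=g:=\alpha\psi+\mu(\alpha-\tilde\alpha)\vt_r-\tilde h_r\psi.
\]
By Lemma \ref{lem:rho}, \eqref{sob} and \eqref{L2}, we have $\|g\|\le C_0(1+\sqrt Y)\sqrt{E_T}$. Since $\ut<0$, we also have
\[
\alpha\ge\frac{\gamma P}{\mu}-(n-1)\sqrt Y\ge c_0-C_0Y.
\]
Along every particle path it follows that $\exp(-\int_\tau^t\alpha)\le C_0e^{-c_0(t-\tau)}$. We integrate the equation for $F$ along the paths, and use \eqref{mass} and Minkowski's inequality. This gives
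\[
\|F(t)\|\le C_0\|F(0)\|+C_0\sqrt{E_T}\int_0^te^{-c_0(t-\tau)}\big(1+\sqrt{Y(\tau)}\big)\dif\tau\le C_0\sqrt{K_T}.
\]
The lemma now follows from $(v-\vt)_r=-v^2\phi_r-(v^2-\vt^2)\rt_r$ and \eqref{L2}.
\end{proof}

\subsection{Weighted \texorpdfstring{$H^1$}{H1} estimate of \texorpdfstring{$\psi$}{psi}}

\begin{lemma}\label{lem:psi}
The function $Y$ is absolutely continuous. It satisfies $Y\le C_0K_T$ on $[0,T]$, and $Y'\le C_0$ almost everywhere.
\end{lemma}

\begin{proof}
As $\psi\in L^2(0,T;H^2\cap V)\cap H^1(0,T;L^2)$, we may multiply \eqref{pert2} by $\psi_t$ and obtain
\[
\frac\mu2Y'+\int\rho\psi_t^2\dif y=\int f(\rho,\psi)\psi_t\dif y.
\]
Lemmas \ref{lem:rho} and \ref{lem:phi}, together with \eqref{sob} and \eqref{L2}, give $\|f\|^2\le C_0(1+Y)Y+C_0K_T$. Hence
\begin{equation}\label{Yode}
Y'\le C_0(1+Y)Y+C_0K_T.
\end{equation}
Since $\int_0^TY\dif t\le E_T$, Gr\"onwall's inequality yields $Y(t)\le C_0(Y(\tau)+K_T)$ whenever $0\le\tau\le t\le\tau+1$. For $t\le1$ we take $\tau=0$, and for $t>1$ we average over $\tau\in[t-1,t]$. In both cases $Y(t)\le C_0K_T$. The bound for $Y'$ then follows from \eqref{Yode}.
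\end{proof}

\subsection{The H\"older estimate}

We use the following form of the Schauder theorem \cite[Chapter IV, Theorem 5.2]{LSU}. Consider a linear, uniformly parabolic equation on $[1,\infty)\times[0,T]$ whose coefficients and source term lie in $\mB^{\beta,\beta/2}$, where $0<\beta<1$. Let the initial value lie in $\mB^{2+\beta}$ and be compatible to first order with a constant Dirichlet value at $r=1$. Then the problem has a solution in $\mB^{2+\beta,1+\beta/2}$.

\begin{lemma}\label{lem:holder}
If $\rho_0\in\mB^{1+\sigma}$, $u_0\in\mB^{2+\sigma}$ and \eqref{compa} holds, then $\rho\in\mB^{1+\sigma,1+\sigma/2}$ and $u\in\mB^{2+\sigma,1+\sigma/2}$.
\end{lemma}

\begin{proof}
Since $\phi,\psi\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, we have $\rho,u\in\mB^{1/2,1/4}$. Suppose that $\rho,u\in\mB^{\beta,\beta/2}$ for some $\beta\le\sigma$. We integrate \eqref{heq} along the particle paths, which are Lipschitz continuous in $(r,t)$. This shows that $h\in\mB^{\beta,\beta/2}$, and therefore $\rho_r\in\mB^{\beta,\beta/2}$.

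The Schauder theorem now gives a solution $\hat u\in\mB^{2+\beta,1+\beta/2}$ of the linear problem
\[
\hat u_t+u\hat u_r-\mu v(\dv\hat u)_r=-vP_r,\qquad \hat u(r,0)=u_0(r),\qquad \hat u(1,t)=u_b.
\]
We multiply the equation for $\hat u-u$ by $e^{-r}\rho(\hat u-u)$ and integrate. Gr\"onwall's inequality then shows that $\hat u=u$. By \eqref{nse1}, it follows that $\rho_t\in\mB^{\beta,\beta/2}$.

Applying this argument with $\beta=\min\{\sigma,1/2\}$, we find that $\rho$ and $u$ are Lipschitz continuous. We then apply it once more with $\beta=\sigma$.
\end{proof}

\section{Large time behaviour of solutions}\label{sec:asymp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_*$ be the maximal time of existence, and suppose that $T_*<\infty$. By Lemma \ref{lem:be}, $E_T$ is bounded for $T<T_*$. Lemmas \ref{lem:rho}, \ref{lem:phi} and \ref{lem:psi} and the estimate \eqref{L2} then bound $|1/\rho|_\infty$ and $\|(\phi,\psi)\|_1$ on $[0,T_*)$. By Lemma \ref{lem:local}, the solution extends beyond $T_*$, which is a contradiction. Together with Lemma \ref{lem:holder}, this proves (i). Part (iii) is contained in Lemma \ref{lem:A}.

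Now assume \eqref{A} or \eqref{B}. By Lemmas \ref{lem:A} and \ref{lem:be}, we have $E_T\le CE(0)\le C_0\|(\phi_0,\psi_0)\|^2$ for every $T$. The constants in the lemmas just quoted are therefore independent of $T$, and \eqref{unif} follows.

The function $Y\ge0$ is integrable over $(0,\infty)$ and satisfies $Y'\le C_0$. Hence $Y(t)\to0$, and $|\psi(t)|_\infty\to0$ by \eqref{sob}.

For the density, fix $L\ge2$ and put $J(t):=\int_1^L\phi^2\dif r$. The function $q$ has a positive lower bound on $[1,L]$, and $\rho$ is bounded. Thus \eqref{be} gives $J\in L^1(0,\infty)$. By \eqref{pert1} and \eqref{unif}, $\|\phi_t\|$ is bounded, so $J$ is Lipschitz continuous. Hence $J(t)\to0$. By \eqref{sob} and \eqref{unif},
\[
\sup_{1\le r\le L}\phi^2\le J+2\sqrt J\,\|\phi_r\|\to0\quad\text{as } t\to\infty,\qquad \sup_{r\ge L}\phi^2\le C_0L^{1-n}.
\]
Since $L$ is arbitrary, \eqref{tcvg} follows.
\end{proof}

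\appendix

\section{Proof of Lemma \ref{lem:local}}\label{app}

Let $T\le1$ and $\Gamma>0$. Let $\mathcal K$ be the set of functions $\bar\psi$ in the class required of $\psi$ in $X(T)$ such that $\bar\psi(0)=\psi_0$ and
\[
|||\bar\psi|||^2:=\sup_{[0,T]}\|\bar\psi\|_1^2+\int_0^T\big(\|\bar\psi\|_2^2+\|\bar\psi_t\|^2\big)\dif t\le\Gamma^2.
\]
By weak compactness, $\mathcal K$ is complete for the metric induced by the norm
\[
[\psi]:=\Big(\sup_{[0,T]}\|\psi\|^2+\int_0^T\|\psi\|_1^2\dif t\Big)^{1/2}.
\]

Given $\bar\psi\in\mathcal K$, put $\bar u:=\ut+\bar\psi$. We define $\rho:=\rt e^\zeta$ by solving
\[
\zeta_t+\bar u\zeta_r=-\dv\bar\psi-z\bar\psi,\qquad \zeta(0)=\zeta_0:=\log(\rho_0/\rt)
\]
along the particle paths of $\bar u$. Then $\rho_t+\dv(\rho\bar u)=0$ and $\zeta\in C([0,T];H^1)\cap C^1([0,T];L^2)$. In the energy estimates for $\zeta$ and $\zeta_r$, the boundary terms have a favourable sign because $\bar u(1,t)<0$. Thus
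\[
\|\zeta(t)\|_1\le e^{C(1+\Gamma)\sqrt T}\big(\|\zeta_0\|_1+C\Gamma\sqrt T\big)\le2\|\zeta_0\|_1+1,
\]
if $T$ is small in terms of $\Gamma$. This gives positive upper and lower bounds for $\rho$ which do not depend on $\Gamma$.

Next, we solve
\[
\rho\psi_t-\mu(\dv\psi)_r=f(\rho,\bar\psi),\qquad \psi(1,t)=0,\qquad \psi(0)=\psi_0
\]
by the Galerkin method. Testing with $\psi_t$, and then estimating $\psi_{rr}$ from the equation, we get
\[
|||\psi|||^2\le C_1\Big(\|\psi_0\|_1^2+\int_0^T\|f(\rho,\bar\psi)\|^2\dif t\Big)\le C_1\big(\|\psi_0\|_1^2+C_\Gamma T\big).
\]
Here $C_1$ depends only on the bounds for $\rho$, while $C_\Gamma$ denotes constants depending on $\Gamma$ and $\|\zeta_0\|_1$. Take $\Gamma^2:=C_1(\|\psi_0\|_1^2+1)$. The same estimate with $\rho=\rho_0$ and $f=0$ shows that $\mathcal K$ is not empty. For small $T$, the map $\bar\psi\mapsto\psi$ sends $\mathcal K$ into itself.

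Let $\bar\psi_1,\bar\psi_2\in\mathcal K$, and let $\delta$ denote the difference of the corresponding quantities. From
\[
\delta\zeta_t+\bar u_1\delta\zeta_r=-\dv\delta\bar\psi-(\log\rho_2)_r\,\delta\bar\psi,
\]
we obtain $\sup_{[0,T]}\|\delta\rho\|\le C_\Gamma\sqrt T\,[\delta\bar\psi]$. The velocities satisfy
\[
\rho_1\delta\psi_t-\mu(\dv\delta\psi)_r=\delta f-\delta\rho\,\partial_t\psi_2.
\]
We test this with $\delta\psi$ and integrate the pressure term by parts. Using $\|\partial_t\rho_1\|\le C_\Gamma$ and \eqref{sob}, we find
\begin{multline*}
\ddt\|\sqrt{\rho_1}\,\delta\psi\|^2+\mu\|\dv\delta\psi\|^2\\
\le C_\Gamma\big\{\|\delta\psi\|^2+(1+\|\partial_t\psi_2\|^2)\|\delta\rho\|^2+\|\delta\bar\psi\|_1\|\delta\psi\|\big\}.
\end{multline*}
Hence $[\delta\psi]\le C_\Gamma\sqrt T\,[\delta\bar\psi]$ for small $T$, and the map is a contraction once $T$ is small enough. Its fixed point gives a solution in $X(T)$. The time $T$ depends only on upper bounds for $\|\zeta_0\|_1$ and $\|\psi_0\|_1$, and these are controlled by the quantities in the statement. The same difference estimate, applied on successive short time intervals, shows that any two solutions in $X(T)$ with the same data coincide.\hfill$\square$

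\end{document}
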